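\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newcommand{\twoprod}[2]{\prod_{\substack{#1\\#2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\title{Strong approximation for polynomials represented by norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $P\in\Z[t]$ be a separable product of any number of linear and quadratic polynomials, and let $K/\Q$ be a field of prime degree whose Galois closure is solvable and of sufficiently large degree over $K$. We prove unconditionally that the affine variety
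$$P(t)=N_{K/\Q}(x)$$
satisfies strong approximation off the infinite place, and hence the integral Hasse principle. We also find the order of magnitude of the number of integers $t$ which occur in integral solutions.
\end{abstract}

\section{Introduction}

The subject of this paper is the solubility in integers of
\begin{equation}\label{main}
P(t)=\bN(x_1,\ldots,x_\ell).
\end{equation}
Here $P\in\Z[t]$ is a nonconstant separable polynomial, $K$ is a number field of degree $\ell$ with integral basis $\omega_1,\ldots,\omega_\ell$, and
$$\bN(x_1,\ldots,x_\ell)=N_{K/\Q}(x_1\omega_1+\ldots+x_\ell\omega_\ell).$$
The equation defines a smooth, geometrically irreducible affine variety $\cV$. In our results $\ell$ will be odd, so real solutions exist for every $t$. We say that $\cV$ satisfies strong approximation off $\infty$ if, given nonempty open sets $\cW_p\subseteq\cV(\Q_p)$ for all primes $p$, with $\cW_p=\cV(\Z_p)$ for all but finitely many $p$, there is a rational point lying in every $\cW_p$. This property implies the integral Hasse principle: if (\ref{main}) is soluble in every $\Z_p$ then it is soluble in $\Z$.

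Colliot-Th\'el\`ene and Harari \cite{cth} raised the problem of strong approximation for (\ref{main}) when $\deg P\geq3$ and $\ell=2$. They identified two obstacles. The fibres above the roots of $P$ are not split, and the smooth fibres have infinite Brauer groups modulo constants. Both obstacles persist for larger $\ell$. Derenthal and Wei \cite[Question 1.3]{dw} ask whether, for all $P$ and $K$, the Brauer--Manin obstruction is the only one, subject to an unboundedness condition at infinity.

Few cases are known. If $\deg P=\ell=2$ then $\cV$ is a homogeneous space, and the work of Colliot-Th\'el\`ene and Xu \cite{ctx} applies. Derenthal and Wei treat an irreducible quadratic $P$ with a root in a quartic field $K$. They also treat products of linear polynomials in two or more variables, by a method which does not extend to one variable. Cao, Wei and Xu \cite{cwx} deal with the case in which $K$ embeds in the field generated by each root of $P$. For $\ell=2$ there are results of Gundlach \cite{gundlach} and Mitankin \cite{mitankin} which assume Schinzel's hypothesis, and Grechuk and Agbanwa \cite{ga} construct infinitely many solutions for certain $P$ of degree at most $6$. Browning, Sofos and Ter\"av\"ainen \cite{bst} study the integral Hasse principle for almost all $P$ of a given degree. We have found no unconditional case of strong approximation off $\infty$ in the literature with $\deg P\geq3$, other than those of \cite{cwx}.

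We answer the question of Derenthal and Wei for the following family, in which $P$ may have any degree and no obstruction occurs.

\begin{thm}\label{mainthm}
Let $P\in\Z[t]$ be separable, with $r\geq1$ irreducible factors over $\Q$, each of degree at most $2$. Let $K/\Q$ have prime degree $\ell$, and suppose that its Galois closure $L$ is solvable over $\Q$. Put $m=[L:K]$ and assume one of the following.
\begin{enumerate}
\item We have $m\geq10^4r$.
\item All the factors of $P$ are linear and $m\geq2r$.
\end{enumerate}
Then $\cV$ satisfies strong approximation off $\infty$. In particular, (\ref{main}) satisfies the integral Hasse principle.
\end{thm}

The proof also shows how often $P(t)$ is a norm.

\begin{thm}\label{countthm}
Under the hypotheses of Theorem \ref{mainthm}, suppose that (\ref{main}) is soluble in every $\Z_p$. Let $r'$ be the number of irreducible quadratic factors of $P$ which have a root in $L$. Then, for large $X$,
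$$\#\{t\in\Z:|t|\leq X,\ P(t)\in\bN(\Z^\ell)\}\asymp\frac{X}{(\log X)^{\kappa}},\qquad \kappa=\frac{(r+r')(\ell-1)}{\ell m}.$$
\end{thm}

For an example take $K=\Q(2^{1/\ell})$ with $\ell>10^4r$ prime, so that $m=\ell-1$. If $P$ is primitive then there are no local conditions. Indeed, for $p\not\equiv1\pmod\ell$ the algebra $K\otimes\Q_p$ either has a factor $\Q_p$ or is a non-Galois field extension of prime degree. In both cases every $p$-adic integer is the norm of an integral element, in the second by local class field theory. A prime $p\equiv1\pmod\ell$ is unramified and exceeds $\deg P$, so $P$ takes a unit value on $\Z_p$, and this is the norm of a unit. Thus, for instance,
$$(t^2+1)(t^2+2)\cdots(t^2+r)$$
is the norm of an algebraic integer of $\Q(2^{1/\ell})$ for infinitely many $t\in\Z$.

The analytic input is the next result. The matching upper bound is a standard consequence of the sieve.

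\begin{thm}\label{sievethm}
Let $f_1,\ldots,f_r\in\Z[n]$ be distinct primitive irreducible polynomials of degree $1$ or $2$, with positive leading coefficients. Let $\rho(p)$ be the number of roots of $f=f_1\cdots f_r$ modulo $p$. Let $H$ be a subgroup of $(\Z/q\Z)^*$ of index $m\geq10^4r$, and let $\cB$ be any set of primes $p$ which lie in $H$ modulo $q$ and satisfy $\rho(p)<p$. Then, for large $X$,
$$\#\{1\leq n\leq X:f(n)\text{ has no prime factor in }\cB\}\gg X\twoprod{p\leq X}{p\in\cB}\Big(1-\frac{\rho(p)}p\Big).$$
\end{thm}

Irving \cite{irving} used a sieve of small dimension to find rational solutions of (\ref{main}) for cubic $P$, and Shute \cite{shute} extended this to products of many factors of degree at most $3$. We use Irving's form of the Buchstab decomposition, and his treatment of very large prime factors, in which the congruence satisfied by the prime is transferred to its cofactor. Those papers sieve a binary form in the numerator and denominator of $t$. For integral $t$ there is only one variable, and the elementary level of distribution falls from $X^2$ to $X$. Prime factors of a quadratic polynomial which are close to $X$ can then be handled neither directly nor by passing to the cofactor. We treat them by Hooley's method \cite{hooley1,hooley2} for the roots of quadratic congruences, which was also used by Iwaniec \cite{iwaniec}. A further difficulty is that an integer which is everywhere locally an integral norm need not be the norm of an algebraic integer. We overcome this by placing $t$ near a root of $P$ at some auxiliary primes, a device familiar from Harari's work on fibrations \cite{harari}.

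The general question remains open. Our sieve needs the primes which are inert in $K$ to be sparse, so it says nothing about $\ell=2$, and the level of distribution is too small for cubic factors. We have not tried to optimise the constant $10^4$.

\section{Reduction to a Sieve Problem}

Let $K,L,m$ be as in Theorem \ref{mainthm}. By a theorem of Galois we may identify the embeddings of $K$ with $\mathbb F_\ell$ in such a way that $\mathrm{Gal}(L/\Q)$ is a group of maps $x\mapsto ax+b$ containing all the translations. Hence $m\mid\ell-1$, and $\ell$ is odd since $m\geq2$. The fixed field $F$ of the translations is cyclic of degree $m$ over $\Q$, and $L=KF$ is cyclic of degree $\ell$ over $F$.

\begin{lem}\label{inert}
There exist $q\in\N$ and a subgroup $H$ of index $m$ in $(\Z/q\Z)^*$ with the following property. If $p$ is unramified in $L$, then either $K$ has a prime of degree one above $p$, or $p$ is inert in $K$ and lies in $H$ modulo $q$.
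\end{lem}
\begin{proof}
Let $q$ be the conductor of $F$ and $H$ the subgroup fixing $F\subseteq\Q(\zeta_q)$. An affine map without a fixed point is a nontrivial translation. If the Frobenius at $p$ is such a map then $p$ is inert in $K$ and splits completely in $F$.
\end{proof}

We shall need the Hasse norm principle for $K/\Q$, which holds for all fields of prime degree by Bartels \cite{bartels}. In our case it is easily seen directly. If $a\in\Q^*$ is the norm of an idele of $K$, then $a\in N_{L/F}(L^*)$ by Hasse's theorem. Thus $a^m$ is a norm from $K$. So is $a^\ell$, and therefore so is $a$.

For a number field $E$ let $I_E$ denote the group of finite ideles. Write $K^1$, $J_p$ and $J$ for the kernels of $N_{K/\Q}$ on $K^*$, $(K\otimes\Q_p)^*$ and $I_K$ respectively. We regard $K^1$ and $J_p$ as subgroups of $J$.

\begin{lem}\label{torus}
Let $K_1$ be a number field of degree at most $2$, let $\cS$ be a finite set of primes and let $U$ be an open subgroup of $J$. There exist a finite set $\Sigma$ of primes outside $\cS$, all splitting completely in $K_1$, and a finite set $Y\subseteq\prod_{p\in\Sigma}J_p$, such that $J=K^1UY$.
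\end{lem}
\begin{proof}
Let $J'$ be the open subgroup generated by $K^1$, $U$ and the groups $J_p$ for those $p\notin\cS$ which split completely in $K_1$. The group $J/K^1U$ is finite, by the finiteness of the class number of a torus \cite[Theorem 5.1]{pr}. It is therefore enough to prove that $J'=J$.

Suppose that $E$ is a number field containing $K_1$, and that $\phi:I_E\to J$ is a continuous homomorphism which maps $E^*$ into $K^1$ and each $(E\otimes\Q_p)^*$ into $J_p$. We claim that
\begin{equation}\label{image}
\phi(I_E)\subseteq J'.
\end{equation}
The subgroup $\phi^{-1}(J')$ is open and contains $E^*$, so $I_E/\phi^{-1}(J')$ is a quotient of a ray class group. With finitely many exceptions, a prime of $E$ of degree one lies above a prime $p\notin\cS$ which splits completely in $K_1$, and so has trivial image in this quotient. Every ray class contains infinitely many primes of degree one, and (\ref{image}) follows.

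Define $\pi:I_K\to J$ by $\pi(y)=y^\ell/N_{K/\Q}(y)$. Applying (\ref{image}) with $E=KK_1$ and $\phi=\pi\circ N_{E/K}$, we see that $\pi$ maps $N_{E/K}(I_E)$ into $J'$. It also maps $K^*$ into $K^1$, and it is trivial on $I_\Q$. We have
$$I_K=I_\Q K^*N_{E/K}(I_E).$$
This is clear if $K_1=\Q$. Otherwise let $\chi$ be the idele class character attached to $K_1$. The character attached to $E/K$ is $\chi\circ N_{K/\Q}$, and its restriction to the ideles of $\Q$ is $\chi^\ell=\chi\neq1$. This proves the identity for the full idele groups, and we then project to the finite places. Hence $\pi(I_K)\subseteq J'$, and so $y^\ell=\pi(y)\in J'$ for every $y\in J$.

Next take $E_0=FK_1$ and $E=LK_1$. The degree $n_0=[E_0:\Q]$ divides $2m$, so it is coprime to $\ell$. Thus $E=K\otimes E_0$ is cyclic of degree $\ell$ over $E_0$. Let $\sigma$ generate its Galois group and put $\phi(w)=N_{E/K}(\sigma w/w)$. This map satisfies the hypotheses of (\ref{image}). If $y\in J$ then $N_{E/E_0}(y)=1$, so Hilbert's Theorem 90 for ideles gives $y=\sigma w/w$ with $w\in I_E$. It follows that $y^{n_0}=\phi(w)\in J'$.

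The group $J/J'$ is therefore killed by both $\ell$ and $n_0$, so it is trivial.
\end{proof}

We can now turn the approximation problem into a condition on the prime factors of $P(t)$. We use the basis $\omega_i$ to identify $\Q_p^\ell$ with $K\otimes\Q_p$.

\begin{lem}\label{reduction}
Let $\cW_p$ be open sets as in the definition of strong approximation. There exist a finite set of primes $\cS'$, a rational number $t_0$ which is integral outside $\cS'$, and an $M\in\N$ composed of primes in $\cS'$, for which the following hold.
\begin{enumerate}
\item The set $\cS'$ contains the primes which ramify in $L$, the primes $p\leq\deg P$, and the divisors of the leading coefficient and discriminant of $P$.
\item Suppose that $t\in t_0+M\Z$, and that $P(t)$ is a $p$-adic unit for every $p\notin\cS'$ which is inert in $K$. Then there is an $x\in K$ such that $(t,x)\in\cW_p$ for all $p$.
\end{enumerate}
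\end{lem}
\begin{proof}
Let $\cS$ be a finite set containing the primes listed in the first assertion and all $p$ with $\cW_p\neq\cV(\Z_p)$. Since $\cV$ is smooth and irreducible we may choose, for $p\in\cS$, a point $(t_p,x_p)\in\cW_p$ with $P(t_p)\neq0$. For $t$ near $t_p$ put
$$\xi_p=x_p\big(P(t)/P(t_p)\big)^{1/\ell},$$
taking the root in $\Q_p$ which is near $1$. This has norm $P(t)$. By continuity there are an open neighbourhood $\Omega_p$ of $t_p$, on which $P$ does not vanish, and an open subgroup $U_p\subseteq J_p$, such that
\begin{equation}\label{close}
(t,\xi_pu)\in\cW_p\qquad(t\in\Omega_p,\ u\in U_p).
\end{equation}
For $p\notin\cS$ let $U_p$ be the group of integral units in $J_p$. Apply Lemma \ref{torus} with $U=\prod U_p$, and with $K_1$ generated by a root of $P$, to obtain $\Sigma$ and $Y$.

If $p\in\Sigma$ then $P$ has a simple root in $\Z_p$, so $P(\Z_p)$ contains a neighbourhood of $0$. Choose $j$ so large that $p^jy_p$ is integral for every $y\in Y$ and that $P(t_p)=p^{j\ell}$ for some $t_p\in\Z_p$. For $t$ in a small open neighbourhood $\Omega_p\subseteq\Z_p$ of $t_p$ we then have $P(t)=\xi_p^\ell=N_{K/\Q}(\xi_p)$ with $\xi_p\in p^j\Z_p^*$.

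Put $\cS'=\cS\cup\Sigma$. By the Chinese remainder theorem there are $t_0$ and $M$ of the required shape with $t_0+M\Z\subseteq\Omega_p$ for all $p\in\cS'$. Let $t$ be as in the second assertion. For each $p\notin\cS'$ there is an integral $\xi_p\in K\otimes\Q_p$ of norm $P(t)$. Indeed, if $K$ has a prime of degree one above $p$ we take the corresponding component to be $P(t)$ and the others to be $1$. Otherwise $p$ is inert, by Lemma \ref{inert}, and the unit $P(t)$ is the norm of a unit of the unramified extension $K\otimes\Q_p$.

We have constructed $\xi=(\xi_p)\in I_K$ of norm $P(t)$. There is no condition at the real place, as $\ell$ is odd. The Hasse norm principle therefore supplies an $\alpha\in K^*$ of norm $P(t)$. Since $\alpha/\xi\in J$ we may write $\alpha/\xi=\beta uy$ with $\beta\in K^1$, $u\in U$ and $y\in Y$. Take
$$x=\alpha/\beta=\xi uy.$$
This element of $K$ has norm $P(t)$. It satisfies the conditions at $\cS$ by (\ref{close}), it is integral at $\Sigma$ by the choice of $j$, and it is integral elsewhere because $\xi_p$ and $u_p$ are.
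\end{proof}

\section{The Functions $\rho$ and $\rho_i$}

From here until Section \ref{conclusion} we work under the hypotheses of Theorem \ref{sievethm}. Implied constants may depend on the $f_i$, on $q$ and on $\cB$, and $o(1)$ refers to $X\to\infty$.

We first remove the small primes. Let $\Delta\in\N$ be divisible by $q$, by the leading coefficient and discriminant of $f$, by the conductors of the quadratic fields defined by the $f_i$, and by every prime up to $1000r$. Choose a large integer $n_1$ such that no prime of $\cB$ divides both $\Delta$ and $f(n_1)$. Let $c_i$ be the largest divisor of $f_i(n_1)$ composed of primes dividing $\Delta$. No $c_i$ has a prime factor in $\cB$, so it suffices to prove the theorem for the polynomials
$$c_i^{-1}f_i(n_1+\Delta c_1\cdots c_rn),$$
with the divisors of $\Delta$ removed from $\cB$. This substitution does not change $\rho(p)$ for $p\nmid\Delta$. We also replace $H$ by its inverse image in $(\Z/\Delta\Z)^*$, and we write $u\in H$ if the residue class of $u$ lies in $H$.

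We may thus assume that $f_i(n)>0$ for $n\geq0$, that every prime dividing the leading coefficient or discriminant of $f$ divides $\Delta$, and that
\begin{equation}\label{constant}
f_i(n)\equiv f_i(0)\pmod\Delta,\qquad (f_i(0),\Delta)=1.
\end{equation}
Let $\rho(d)$ and $\rho_i(d)$ count the roots of $f$ and $f_i$ modulo $d$. For $p\nmid\Delta$ and $j\geq1$ we have
$$\rho_i(p^j)=1+\chi_i(p),\qquad \rho(p)=\sum_i\rho_i(p)\leq2r.$$
Here $\chi_i=0$ if $f_i$ is linear, and otherwise $\chi_i$ is a nonprincipal real character modulo $\Delta$. The prime number theorem for progressions gives
\begin{equation}\label{mertens1}
\sum_{w\leq p<w'}\frac{\rho_i(p)}p=\log\frac{\log w'}{\log w}+O\Big(\frac1{\log w}\Big)
\end{equation}
and
\begin{equation}\label{mertens2}
\twosum{w\leq p<w'}{p\in H}\frac1p=\frac1m\log\frac{\log w'}{\log w}+O\Big(\frac1{\log w}\Big)
\end{equation}
for $2\leq w<w'$. Finally we set
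$$\eta=\frac1{500},\qquad z=X^\eta,\qquad \Pi_1=\twoprod{p<z}{p\in\cB}p,\qquad \Pi_2=\twoprod{p<z}{p\notin\cB,\ p\nmid\Delta}p$$
and
$$V=\prod_{p\mid\Pi_1}\Big(1-\frac{\rho(p)}p\Big).$$
By (\ref{mertens2}) we have $V\gg1/\log X$.

\section{A Level of Distribution}

In this section $f_i(n)=An^2+Bn+C$ is one of the quadratic factors. We study its divisors of size close to $X$, while imposing congruences both on the divisor and on $n$. The congruences on $n$ are needed in order to sieve the other factors of $f$. We write $e(x)=\exp(2\pi\mathrm ix)$. The first lemma is proved by the method of Hooley \cite{hooley1}.

\begin{lem}\label{weyl}
For integers $a,b,h,k$ with $h\neq0$ and $k\geq1$, and for $U\geq1$, let
$$T=\twosum{1\leq u\leq U}{u\equiv a\ (\mathrm{mod}\ k)}\ \twosum{\nu\ (\mathrm{mod}\ uk)}{u\mid f_i(\nu),\ \nu\equiv b\ (\mathrm{mod}\ k)}e\Big(\frac{h\nu}{uk}\Big).$$
Then $T\ll|h|k^5U^{4/5}$.
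\end{lem}
\begin{proof}
Put $Q=2Ak$ and $D=B^2-4AC$, so that $D$ is not a square. To a pair $(u,\nu)$ we attach the binary quadratic form with coefficients
$$[u,v,w]=[u,\ 2A\nu+B,\ Af_i(\nu)/u].$$
The pairs satisfying the conditions of summation correspond bijectively to the integral forms of discriminant $D$ with $1\leq u\leq U$ and
\begin{equation}\label{formcong}
u\equiv a\pmod k,\qquad v\equiv2Ab+B\pmod Q,\qquad A\mid w.
\end{equation}
We let $\nu$ run modulo $2uk$, which doubles $T$. Then $v$ runs modulo $2Qu$ and the summand is $e(h(v-B)/Qu)$.

There are finitely many $\mathrm{SL}_2(\Z)$-classes of forms of discriminant $D$, so it is enough to consider the class of one form $\Phi$ which takes positive values. The proper automorphs of $\Phi$ act freely on the region $\Phi(x,y)>0$. They have a fundamental domain $\mathcal D$ which is a convex sector, and on which $\Phi(x,y)\gg x^2+y^2$. Each form in the class with $u>0$ arises from exactly one integer solution of
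$$xy'-x'y=1,\qquad(x,y)\in\mathcal D,$$
as the transform of $\Phi$ by the matrix with columns $(x,y)$ and $(x',y')$. We have
$$u=\Phi(x,y),\qquad v=x'\Phi_x(x,y)+y'\Phi_y(x,y),$$
where the subscripts denote partial derivatives. Taking $v$ modulo $2Qu$ amounts to taking $(x',y')$ modulo $Q(x,y)$. There are thus $Q$ choices for each primitive $(x,y)$.

The terms with $y=0$ contribute $O(Q)$. For the others, Euler's identity gives $yv=2y'u-\Phi_x(x,y)$, whence
$$\frac{h(v-B)}{Qu}=\frac{2hy'}{Qy}+O\Big(\frac{|h|}{Q|y|(|x|+|y|)}\Big).$$
We may therefore replace the summand by $e(2hy'/Qy)$, with a total error $O(|h|\log^22U)$.

Fix $y$ with $0<|y|\ll U^{1/2}$ and put $c=Q|y|$. The conditions (\ref{formcong}) now depend only on the residues $x_0,x_0',y_0'$ of $x,x',y'$ modulo $Q$. Fix these as well, in one of at most $Q^3$ ways. The variable $x$ then runs over at most two intervals of length $O(U^{1/2})$, and $y'$ runs modulo $c$, subject to
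\begin{equation}\label{kloocong}
x\equiv x_0,\quad y'\equiv y_0'\pmod Q,\qquad xy'\equiv1+x_0'y\pmod c.
\end{equation}
Completing the sum over $x$, we bound this contribution by
$$O\Big(\Big(\frac{U^{1/2}}c+\log2c\Big)\max_j|\mathcal K(j)|\Big),\qquad \mathcal K(j)=\sum_{x,y'\ (\mathrm{mod}\ c)}e\Big(\frac{jx\pm2hy'}c\Big),$$
where the last sum is subject to (\ref{kloocong}).

Write $|y|=y_1y_2$, where every prime factor of $y_1$ divides $Q$ and $(y_2,Q)=1$. Then $\mathcal K(j)$ is the product of a sum modulo $Qy_1$ and a sum modulo $y_2$. The first has at most $Qy_1$ terms, since there are $y_1$ choices for $x$ and each determines $y'$ modulo $y_1$. The second is a Kloosterman sum, which by Weil's bound is at most $\tau(y_2)(2|h|y_2)^{1/2}$ in modulus. For any $\epsilon>0$ we have
$$\frac{U^{1/2}}c+\log2c\ll_\epsilon\frac{Q^\epsilon U^{1/2+\epsilon}}{y_1y_2}.$$
Summing over $y$ and the residues we obtain
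$$\ll_\epsilon|h|^{1/2}Q^{4+\epsilon}U^{1/2+2\epsilon}\sum_{y_1y_2\ll U^{1/2}}y_2^{-1/2}\ll_\epsilon|h|^{1/2}Q^{4+\epsilon}U^{3/4+2\epsilon}\prod_{p\mid Q}(1-p^{-1/2})^{-1}.$$
The product is $O_\epsilon(Q^\epsilon)$, and the lemma follows.
\end{proof}

Fix a smooth, compactly supported function $W\geq0$ which is at least $1$ on $[0,1]$ and has integral $\widehat W(0)=2$. Let $I=(X^{1-5\eta},X^{1+5\eta}]$ and
$$R(d_1,d_2)=\twosum{u\in I,\ u\in H}{d_2\mid u}\ \twosum{n\in\Z}{u\mid f_i(n),\ d_1\mid f(n)}W\Big(\frac nX\Big).$$
Define multiplicative functions $g_1,g_2$ on the squarefree integers coprime to $\Delta$ by
$$1-g_1(p)=\Big(1-\frac{\rho(p)}p\Big)\frac{p-1}{p+\chi_i(p)},\qquad 1-g_2(p)=\frac{p-1}{p+\chi_i(p)},$$
and put
$$\mathfrak c=\frac{\varphi(\Delta)}\Delta\prod_{p\nmid\Delta}\Big(1+\frac{\chi_i(p)}p\Big).$$

\begin{lem}\label{lod}
Let $\theta=2$ if $\chi_i$ is trivial on $H$, and let $\theta=1$ otherwise. If $d_1\mid\Pi_1$, $d_2\mid\Pi_2$ and $d_1,d_2\leq z^2$, then
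$$R(d_1,d_2)=\frac{20\eta\theta\mathfrak c}m\,g_1(d_1)g_2(d_2)X\log X+O(X^{9/10}).$$
\end{lem}
\begin{proof}
Let $k=\Delta d_1d_2\ll X^{4\eta}$. The conditions $u\in H$, $d_2\mid u$ and $d_1\mid f(n)$ restrict $(u,n)$ to at most $k^2$ classes modulo $k$. By Poisson summation,
$$\sum_{n\equiv\nu\ (\mathrm{mod}\ uk)}W\Big(\frac nX\Big)=\sum_{h\in\Z}W_h(u)e\Big(\frac{h\nu}{uk}\Big),\qquad W_h(u)=\frac X{uk}\widehat W\Big(\frac{hX}{uk}\Big).$$
For $h\neq0$ and $u\in I$ the rapid decay of $\widehat W$ and its derivative gives
$$|W_h(u)|+u|W_h'(u)|\ll|h|^{-3}(uk/X)^2\leq|h|^{-3}k^2X^{10\eta}.$$
By partial summation and Lemma \ref{weyl}, the terms with $h\neq0$ contribute
$$\ll k^2\cdot k^2X^{10\eta}\cdot k^5X^{4/5+4\eta}\ll X^{4/5+50\eta}=X^{9/10}.$$

The terms with $h=0$ contribute
\begin{equation}\label{zerofreq}
2X\sum_{u\in I,\ u\in H}\frac{a(u)}u,\qquad a(u)=1_{d_2\mid u}\,\rho_i(u)\prod_{p\mid d_1,\ p\nmid u}\frac{\rho(p)}p.
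\end{equation}
We detect the condition $u\in H$ using the $m$ characters $\psi$ modulo $\Delta$ which are trivial on $H$. We have
$$\sum_u\frac{a(u)\psi(u)}{u^s}=\prod_{p\nmid\Delta}\Big(a_p+\frac{\rho_i(p)\psi(p)}{p^s-\psi(p)}\Big)=L(s,\psi)L(s,\psi\chi_i)G(s),$$
where $a_p=\rho(p)/p$ for $p\mid d_1$, $a_p=0$ for $p\mid d_2$, and $a_p=1$ otherwise. The Euler factor of $G$ is $1-\psi(p)^2p^{-2s}$ when $p\nmid d_1d_2$. At the remaining primes it is a polynomial in $p^{-s}$ of degree at most $2$ with bounded coefficients. The Dirichlet series for $G$ therefore converges absolutely at $s=3/4$, with absolute sum $O_\epsilon(X^\epsilon)$.

By the hyperbola method, the sum up to $y$ of the coefficients of $L(s,\psi)L(s,\psi\chi_i)$ is $y$ times the residue at $s=1$, with an error $O(y^{1/2})$. There is a pole only if $\psi$ is principal or $\psi=\chi_i$. These two characters give the same series $\sum a(u)\psi(u)u^{-s}$, since $\chi_i(u)=1$ whenever $\rho_i(u)\neq0$. When $d_1=d_2=1$ its residue is $\mathfrak c$, and its Euler factor at $s=1$ is $(p+\chi_i(p))/(p-1)$. Subtracting $1-a_p$ from this factor multiplies it by $g_1(p)$ if $p\mid d_1$, and by $g_2(p)$ if $p\mid d_2$. On convolving with the coefficients of $G$ we get
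$$\sum_{u\leq y,\ u\in H}a(u)=\frac{\theta\mathfrak c}m\,g_1(d_1)g_2(d_2)y+O_\epsilon(X^\epsilon y^{3/4}).$$
Since $\int_Idu/u=10\eta\log X$, the lemma follows from (\ref{zerofreq}) by partial summation.
\end{proof}

\section{The Sum of a Multiplicative Function over a Coset}

Now let $f_i$ be any of the factors. For $(v,\Delta)=1$ put
$$g(v)=\frac{\rho_i(v)}v\prod_{p\mid v}\Big(1-\frac{\rho_i(p)}p\Big)^{-1}.$$
We need an upper bound for the sum of $g$ over a coset of $H$ which saves a factor comparable with $m$.

\begin{lem}\label{multlem}
For any coset $H'$ of $H$ in $(\Z/\Delta\Z)^*$ and all large $X$ we have
$$\prod_{p\mid\Pi_2}\Big(1-\frac{\rho_i(p)}p\Big)\twosum{v\leq X,\ v\in H'}{(v,\Pi_1)=1}g(v)\leq\frac{5.5}{m\eta}.$$
\end{lem}
\begin{proof}
Let $\sigma=1/\log X$. For a character $\psi$ modulo $\Delta$ put
$$Z(\psi)=\sum_{(v,\Delta\Pi_1)=1}\frac{g(v)\psi(v)}{v^\sigma},$$
and let $\psi_0$ be the principal character. Since $v^\sigma\leq e$ for $v\leq X$, the sum in the lemma is at most
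$$\frac em\sum_\psi|Z(\psi)|,$$
where $\psi$ runs over the characters which are trivial on $H$.

Each Euler factor of $Z(\psi)$ is bounded in modulus by that of $Z(\psi_0)$. Suppose that $\psi\neq\psi_0,\chi_i$. There is then a reduced class $a$ modulo $\Delta$ with $\psi(a)\neq1$ and $\chi_i(a)\neq-1$. The primes in this class are not in $H$, so they do not divide $\Pi_1$. For these primes the ratio of the two Euler factors has modulus
$$1-\frac{(1+\chi_i(a))(1-\mathrm{Re}\,\psi(a))}{p^{1+\sigma}}+O(p^{-2}).$$
Dirichlet's theorem now shows that $Z(\psi)=o(Z(\psi_0))$. Our sum is therefore at most $(2e/m+o(1))Z(\psi_0)$.

For $p\mid\Pi_2$, the Euler factor of $Z(\psi_0)$ multiplied by $1-\rho_i(p)/p$ is at most
$$1-\frac{\rho_i(p)}p+\frac{\rho_i(p)}{p-1}\leq1+\frac2{p(p-1)}.$$
These primes exceed $1000$, so together they contribute at most $\exp(1/500)<1.01$. The logarithm of the product of the Euler factors with $p\geq z$ is
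$$\sum_{p\geq z}\frac{\rho_i(p)}{p^{1+\sigma}}+o(1)=\int_\eta^\infty e^{-s}\,\frac{ds}s+o(1),$$
by (\ref{mertens1}). Since $e^{-s}\leq1-s/2$ on $[0,1]$, the integral is at most
$$\log\frac1\eta-\frac{1-\eta}2+\frac1e<\log\frac1\eta.$$
The lemma follows because $2e\times1.01<5.5$.
\end{proof}

\section{The Sieve}

\subsection{The Decomposition}

We use the linear sieve in the following form, for which see Friedlander and Iwaniec \cite[Theorem 11.12 and Section 12.1]{opera}.

\begin{lem}\label{linear}
There are real weights $\lambda_d^+$ and $\lambda_d^-$ of modulus at most $1$, supported on squarefree $d\leq z^2$ and $d\leq z^4$ respectively with all prime factors below $z$, such that
$$\sum_{d\mid n}\lambda_d^-\leq1_{n=1}\leq\sum_{d\mid n}\lambda_d^+$$
whenever all prime factors of $n$ are below $z$. Moreover, let $G$ be multiplicative, with $0\leq G(p)<1$ and
\begin{equation}\label{dimension}
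\prod_{w\leq p<w'}(1-G(p))^{-1}\leq\frac{\log w'}{\log w}\Big(1+\frac{C_0}{\log w}\Big)\qquad(2\leq w<w').
\end{equation}
Then, uniformly in $G$ for fixed $C_0$,
$$0\leq\sum_d\lambda_d^+G(d)\leq(e^\gamma+o(1))\prod_{p<z}(1-G(p))$$
and
$$\sum_d\lambda_d^-G(d)\geq\Big(\frac{e^\gamma\log3}2+o(1)\Big)\prod_{p<z}(1-G(p)).$$
\end{lem}

Restricting $d$ to be composed of a given set of primes amounts to setting $G(p)=0$ at the others, and this preserves (\ref{dimension}) with the same $C_0$. By (\ref{mertens1}) the condition holds for $\rho_i(d)/d$ and for $g_2(d)$. By (\ref{mertens2}) it holds for $\rho(d)/d$ and $g_1(d)$ when these are restricted to the primes of $\cB$, since $(2r+2)/m\leq1$.

Let $S$ be the quantity counted in Theorem \ref{sievethm}, and let
$$\mathcal N=\{1\leq n\leq X:(f(n),\Pi_1)=1\}.$$
An element of $\mathcal N$ is counted by $S$ unless some $f_i(n)$ has a prime factor $p\geq z$ in $\cB$. Put $Y_i=X^{1+5\eta}$ if $f_i$ is quadratic, and $Y_i=X^{1-5\eta}$ if it is linear. Then
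\begin{equation}\label{decomp}
S\geq S_1-\sum_{i=1}^r\big(S_2(i)+S_3(i)+S_4(i)\big).
\end{equation}
Here $S_1=\#\mathcal N$, while $S_2(i)$, $S_3(i)$ and $S_4(i)$ count the pairs $(n,p)\in\mathcal N\times\cB$ with $p\mid f_i(n)$ in the respective ranges
$$z\leq p\leq X^{1-5\eta},\qquad X^{1-5\eta}<p\leq Y_i,\qquad p>Y_i.$$
In what follows $X$ is sufficiently large.

\subsection{The Sum $S_1$}

For $d\mid\Pi_1$ the number of $n\leq X$ with $d\mid f(n)$ is $X\rho(d)/d+O(\rho(d))$. The weights $\lambda^-$ therefore give
$$S_1\geq\Big(\frac{e^\gamma\log3}2+o(1)\Big)XV+O(X^{5\eta})\geq0.97XV.$$

\subsection{The Sum $S_2$}

For $p\geq z$ and $d\mid\Pi_1$, the number of $n\leq X$ with $p\mid f_i(n)$ and $d\mid f(n)$ is $X\rho_i(p)\rho(d)/pd+O(\rho(d))$. We apply the weights $\lambda^+$ for each $p$ in turn. The remainders total $O_\epsilon(X^{1-3\eta+\epsilon})$, so (\ref{mertens2}) gives
$$S_2(i)\leq\Big(\frac{2e^\gamma}m\log\frac1\eta+o(1)\Big)XV\leq\frac{23}mXV.$$

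\subsection{The Sum $S_3$}

This sum is empty unless $f_i$ is quadratic. In that case each prime $p$ which occurs lies in $I$ and in $H$, and is coprime to $\Pi_2$. We replace it by an arbitrary integer $u$ with these three properties, and we insert the weight $W$. This gives
$$S_3(i)\leq\sum_{d_1\mid\Pi_1}\sum_{d_2\mid\Pi_2}\lambda_{d_1}^+\lambda_{d_2}^+R(d_1,d_2).$$
We now apply Lemma \ref{lod}. The remainders total $O(X^{9/10+4\eta})$, and in the main term the sums over $d_1$ and $d_2$ separate. By Lemma \ref{linear} the main term is at most
$$(e^{2\gamma}+o(1))\frac{40\eta\mathfrak c}m\,XV\log X\twoprod{p<z}{p\nmid\Delta}\frac{1-1/p}{1+\chi_i(p)/p}.$$
The definition of $\mathfrak c$ and Mertens' theorem show that
$$\mathfrak c\twoprod{p<z}{p\nmid\Delta}\frac{1-1/p}{1+\chi_i(p)/p}\sim\prod_{p<z}\Big(1-\frac1p\Big)\sim\frac{e^{-\gamma}}{\eta\log X}.$$
Hence
$$S_3(i)\leq\Big(\frac{40e^\gamma}m+o(1)\Big)XV\leq\frac{72}mXV.$$

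\subsection{The Sum $S_4$}

Here we pass to the cofactor, as in \cite{irving}. If $(n,p)$ is counted by $S_4(i)$ then $f_i(n)=pv$, where
$$1\leq v\ll X^{1-5\eta},\qquad(v,\Pi_1)=1.$$
Since $p\in H$, it follows from (\ref{constant}) that $v$ lies in the coset $H'=f_i(0)H$. Moreover, any prime which divides both $\Pi_2$ and $f_i(n)$ must divide $v$. The pair $(n,v)$ determines $p$, so
$$S_4(i)\leq\sum_v\sum_{d_1\mid\Pi_1}\twosum{d_2\mid\Pi_2}{(d_2,v)=1}\lambda_{d_1}^+\lambda_{d_2}^+\#\{1\leq n\leq X:d_1\mid f(n),\ vd_2\mid f_i(n)\},$$
where $v$ runs over the integers just described. The numbers $v,d_1,d_2$ are pairwise coprime, so the last count is
$$X\frac{\rho(d_1)}{d_1}\frac{\rho_i(d_2)}{d_2}\frac{\rho_i(v)}v+O_\epsilon(X^\epsilon).$$
The remainders total $O_\epsilon(X^{1-\eta+\epsilon})$. Lemma \ref{linear} applies uniformly in $v$, and bounds the main term by
$$(e^{2\gamma}+o(1))XV\prod_{p\mid\Pi_2}\Big(1-\frac{\rho_i(p)}p\Big)\twosum{v\leq X,\ v\in H'}{(v,\Pi_1)=1}g(v).$$
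Since $e^{2\gamma}<3.18$ and $5.5/\eta=2750$, Lemma \ref{multlem} gives
$$S_4(i)\leq\frac{8750}mXV.$$

\subsection{Conclusion}\label{conclusion}

We insert the four estimates into (\ref{decomp}). As $m\geq10^4r$, we get
$$S\geq\Big(0.97-\frac{8845r}m\Big)XV\geq0.08XV.$$
Since $V$ is at least the corresponding product over $p\leq X$, this proves Theorem \ref{sievethm}.

We turn to Theorem \ref{mainthm}. Given the sets $\cW_p$, take $\cS',t_0,M$ from Lemma \ref{reduction} and let $\cB$ be the set of primes outside $\cS'$ which are inert in $K$. Write
$$P(t_0+Mn)=cf(n)=cf_1(n)\cdots f_r(n),$$
where the $f_i\in\Z[n]$ are primitive and irreducible, with positive leading coefficients. For $p\notin\cS'$ the left hand side has coefficients in $\Z_p$ and its leading coefficient is a unit. Thus $c$ is a $p$-adic unit and $\rho(p)\leq\deg P<p$. By Lemma \ref{reduction}, each $n$ for which $f(n)$ has no prime factor in $\cB$ gives a rational point in all the $\cW_p$, with $t=t_0+Mn$. It therefore suffices to show that the number $S$ of such $n$ in $[1,X]$ satisfies
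\begin{equation}\label{lower}
S\gg X(\log X)^{-\kappa}.
\end{equation}

The nontrivial translations make up a proportion $(\ell-1)/\ell m$ of $\mathrm{Gal}(L/\Q)$. They have odd order, so they act trivially on any quadratic subfield of $L$. A quadratic field not contained in $L$ is linearly disjoint from it. The Chebotarev density theorem, with its usual error term, consequently gives
\begin{equation}\label{cheb}
\twosum{w\leq p<w'}{p\in\cB}\frac{\rho(p)}p=\kappa\log\frac{\log w'}{\log w}+O\Big(\frac1{\log w}\Big),
\end{equation}
with $\kappa$ as in Theorem \ref{countthm}. If $m\geq10^4r$ then (\ref{lower}) follows from (\ref{cheb}), Lemma \ref{inert} and Theorem \ref{sievethm}.

Suppose instead that all the $f_i$ are linear and $m\geq2r$. Then (\ref{cheb}) shows that we have a sieve problem of dimension $\kappa<1/2$. In such a dimension the $\beta$-sieve has sifting limit $1$, and its lower bound function is positive at $1$ \cite[Theorem 11.13]{opera}. We apply it with the level and the sifting bound both equal to $D=X(\log X)^{-r-1}$. The remainders total
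$$\ll\sum_{d\leq D}\mu(d)^2r^{\omega(d)}\ll X/\log X.$$
There are therefore $\gg X(\log X)^{-\kappa}$ values of $n\leq X$ for which $f(n)$ has no prime factor below $D$ in $\cB$. Each $f_i(n)$ is $O(X)$, so the number of $n\leq X$ for which $f(n)$ has a prime factor $p\geq D$ is
$$\ll\sum_{D\leq p\ll X}\frac Xp\ll\frac{X\log\log X}{\log X}.$$
This proves (\ref{lower}) in the second case, and completes the proof of Theorem \ref{mainthm}.

For Theorem \ref{countthm} we take $\cW_p=\cV(\Z_p)$ for every $p$. The points constructed above are then integral, and (\ref{lower}) gives the lower bound. For the upper bound, note that a prime $p\in\cB$ cannot divide a norm exactly once. This excludes $\rho(p)(p-1)$ classes of $t$ modulo $p^2$. We apply the weights $\lambda^+$ with $G(p)=\rho(p)(p-1)/p^2$ on $\cB$ and $G(p)=0$ elsewhere. Condition (\ref{dimension}) holds by (\ref{cheb}), and the remainder for the modulus $d^2$ is $O(d^2)$. The number of surviving $t$ with $|t|\leq X$ is thus
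$$\ll X\prod_{p<z}(1-G(p))+z^6\ll X(\log X)^{-\kappa},$$
and Theorem \ref{countthm} follows.

\end{document}
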